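\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Grid}{\operatorname{Grid}}
\newcommand{\Geom}{\operatorname{Geom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\title{Wilf collapse in the skew-merged permutations\\ and other grid classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
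\maketitle

\begin{abstract}
Two members of a permutation class are \emph{Wilf-equivalent} if, in every size, equally many members of the class contain them. The class has a \emph{Wilf collapse} if its $c_n$ permutations of size $n$ fall into only $o(c_n)$ equivalence classes. Albert, Jel\'inek and Opler asked whether the skew-merged permutations have a Wilf collapse.

We show that they do, with $O(c_n/n)$ equivalence classes. Provided that no cell ends at a corner where another begins, the same bound holds for every connected monotone grid class with one cycle, and every connected geometric grid class with at least two cells collapses exponentially. We also show that collapse can fail completely: there is a class of $321$-avoiding permutations, of exponential growth, with $(1-o(1))c_n$ equivalence classes.

The main idea is to cut a gridded permutation into rings, each of which winds in a definite direction that containment must respect.
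\end{abstract}

\section{Introduction}

Take a universe of finite structures ordered by containment, and forbid one of them. The structures that survive have a counting sequence, and one may ask how much this sequence remembers about the forbidden structure. Two structures giving the same sequence are called \emph{Wilf-equivalent}. The symmetries of the universe account for a few equivalences. Sometimes, however, there are so many that the number $w_n$ of equivalence classes in size $n$ is negligible beside the number $c_n$ of structures. This is a \emph{Wilf collapse}.

For permutation classes, a collapse was found by Albert and Bouvel~\cite{AB} in the $312$-avoiding permutations, and by Albert and Li~\cite{AL} in the classes of unbounded growth defined by two patterns of size three. Albert, Jel\'inek and Opler~\cite{AJO} then gave general criteria. These cover the non-monotone supercritical sum-closed classes that have an incompatible pair, and all classes of unbounded growth with finitely many sum-indecomposable members. In~\cite{AJO2} they added the X-class and the subpermutations of the increasing oscillation.

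All of these arguments decompose permutations into sums and skew sums. That decomposition says little about a large $321$-avoiding permutation, or about a large \emph{skew-merged} permutation, that is, a union of an increasing and a decreasing subsequence. The question that closes~\cite{AJO} asks whether these two classes have a Wilf collapse. We answer it for the second class, as part of the following results.
\begin{itemize}
\item The skew-merged permutations have a Wilf collapse, with $w_n=O(c_n/n)$. For any $m=o(\sqrt n)$, almost every skew-merged permutation of size $n$ has at least $2^m$ permutations in its Wilf class. See Corollary~\ref{cor-skew}.
\item Under one condition on the corners of the cells, the same is true of every connected monotone grid class with one cycle. Under that condition, every connected geometric grid class with at least two cells has an exponential collapse. See Theorem~\ref{thm-main}.
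\item Some subclasses of $\Av(321)$ of exponential growth satisfy $w_n\sim c_n$. We know of no earlier class of unbounded growth that has been proved not to collapse. See Theorem~\ref{thm-none}.
\end{itemize}
The question for $\Av(321)$ itself is not settled here.

The method is easiest to picture for a skew-merged permutation. Its four monotone arms leave a common centre, and it can be cut, from the centre outwards, into single points and indivisible rings. We prove that each ring winds either clockwise or anticlockwise, and that it can only be contained in a ring winding the same way. Wherever a pattern has two adjacent rings of opposite senses, a greedy search for it therefore starts afresh, and the stretches between such places can be exchanged. A typical permutation has about $\sqrt n$ such places, which is why we gain a polynomial factor and not an exponential one.

The use of a greedy embedding and an incompatible pair comes from~\cite{AJO}. The product of gridded permutations and the digraph that we use are the $M$-sum and the orientation digraph of Bevan, Brignall and Ru\v{s}kuc~\cite{BBR}, whose coils are the basic examples of rings. Gridded permutations were enumerated by Bevan~\cite{Bevan,BevanThesis}, and the different griddings of a typical permutation were studied by Alshammari and Bevan~\cite{AlB}. We need exact control of these griddings for \emph{every} permutation containing a given pattern, and this is provided by Lemma~\ref{lem-regrid}.

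Section~\ref{sec-basic} fixes terminology. Section~\ref{sec-gridded} develops the embedding and counting arguments for gridded permutations. Section~\ref{sec-wilf} transfers them to ordinary permutations and proves the collapse. The class without a collapse is built in Section~\ref{sec-none}, and Section~\ref{sec-concluding} describes what remains open.

\section{Basic definitions}\label{sec-basic}

Background on permutation classes can be found in~\cite{Vatter}. We identify a permutation $\pi$ with its plot, and its \emph{size} $|\pi|$ is the number of points. We write $\pi\le\tau$ if $\tau$ \emph{contains} $\pi$, meaning that some points of $\tau$ are ordered horizontally and vertically like those of $\pi$. A \emph{permutation class} is a set of permutations closed downwards under $\le$, and $\Av(\dots)$ is the class of those containing none of the listed patterns. The \emph{sum} $\alpha\oplus\beta$ places $\beta$ above and to the right of $\alpha$. Every permutation is uniquely a sum of sum-indecomposable \emph{summands}.

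For a class $\C$ and $\pi\in\C$, put
\[
I_\pi(x)=\sum_{\tau\in\C,\ \pi\le\tau}x^{|\tau|}.
\]
Then $\pi$ and $\pi'$ are \emph{Wilf-equivalent in $\C$} if $I_\pi=I_{\pi'}$. Let $c_n$ be the number of members of $\C$ of size $n$, and $w_n$ the number of \emph{Wilf classes} into which they fall.

\begin{definition}[\cite{AJO}]
We say that $\C$ has a \emph{Wilf collapse} when $w_n=o(c_n)$. The collapse is \emph{exponential} when $w_n=o(r^nc_n)$ for some $r<1$.
\end{definition}

Let $M$ be a matrix with entries in $\{0,1,-1\}$ and no zero row or column. Its rows and columns are its \emph{lines}, and its non-zero entries are its \emph{cells}. The \emph{row-column graph} $\Gamma_M$ has a vertex for each line and, for each cell, an edge joining its row to its column. We call $M$ \emph{connected} if this graph is connected.

A \emph{gridding} of a permutation cuts its plot, by horizontal and vertical \emph{dividers}, into an array of rectangles shaped like $M$. The points in a rectangle must be increasing where $M$ has $1$, decreasing where it has $-1$, and absent where it has $0$. Griddings that assign the same cells to all points are regarded as equal. A permutation with a chosen gridding is a \emph{gridded permutation} $V$, and $[V]$ denotes the underlying permutation.

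The \emph{monotone grid class} $\Grid(M)$ consists of the permutations that have a gridding. Now view the entries of $M$ as unit squares, and draw in each cell its increasing or decreasing diagonal. The permutations that can be drawn on these diagonals form the \emph{geometric grid class} $\Geom(M)$. For
\[
M_\times=\begin{pmatrix}-1&1\\1&-1\end{pmatrix},
\]
the class $\Grid(M_\times)$ consists of the skew-merged permutations~\cite{Atkinson,Stankova}, and $\Geom(M_\times)$ is the X-class.

An \emph{orientation} of $M$ directs every column left or right and every row up or down, so that the diagonal of each cell can be traversed in the directions of both its lines. The diagonal then runs from the \emph{tail} of the cell to its \emph{head}. A \emph{head-to-tail corner} is the head of one cell and the tail of another. Such cells are diagonal neighbours, and their columns have the same direction.

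\begin{definition}
A matrix is \emph{admissible} if it is connected, has at least two cells, and has no orientation with a head-to-tail corner.
\end{definition}

The matrix $M_\times$ is admissible. Up to reversal its only orientation points away from the centre, so that all the tails are at the centre and all the heads are at the outer corners.

A connected matrix with no orientation at all is also admissible. To handle it, halve each of its lines. This replaces each diagonal by two shorter ones and gives the \emph{doubled} matrix $M^{\times2}$.

\begin{fact}\label{fact-grid}
We have $\Geom(M)=\Geom(M^{\times2})$ for every $M$, and $\Grid(M)=\Geom(M)$ if $\Gamma_M$ is a forest~\cite{AABRV}. If $\Gamma_M$ has just one cycle, then $\Grid(M)=\Grid(M^{\times2})$~\cite[Section~2]{BBR}.
\end{fact}

If $M$ is connected and has no orientation, then the entries along some cycle of $\Gamma_M$ have product $-1$~\cite{VW}. The double cover $\Gamma_{M^{\times2}}$ is therefore connected, and it has exactly one cycle if $\Gamma_M$ does. Directing the two halves of each line away from each other orients $M^{\times2}$, and adjacent columns receive opposite directions. So we may always assume that an admissible matrix is oriented.

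\section{A digression on gridded permutations}\label{sec-gridded}

In this section $M$ is connected and oriented, with at least two cells, and $\Gamma=\Gamma_M$. The orientation orders the points in each line of a gridded permutation, and we say that earlier points \emph{precede} later ones. Conversely, a gridded permutation is specified by assigning points to cells and ordering the points of each line, subject only to the two orders agreeing within each cell.

We write $U\le V$ if $V$ contains a copy of $U$ that respects the cells and these orders. The \emph{product} $UV$ is the disjoint union of $U$ and $V$, with the points of $U$ preceding those of $V$ in every line. For $M_\times$, this wraps $V$ around the outside of $U$. The product is associative and cancellative. The name of a cell will also denote the gridded permutation consisting of one point in that cell.

Draw an arc $p\to q$ whenever $p$ precedes $q$ in some line. Write $p\preceq q$ if there is a directed path, possibly of length zero, from $p$ to $q$. The strongly connected components of this digraph are the \emph{components} of $V$, and a component with more than one point is a \emph{ring}. The relation $\preceq$ partially orders the components, and any two components meeting a common line are comparable. A set of points is \emph{initial} if it is closed downwards under $\preceq$. The factorisations $V=UU'$ correspond exactly to the initial sets.

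We treat two cases together.
\begin{itemize}
\item In the \emph{geometric case}, $\G$ is the set of gridded permutations without rings. These are the products of single points, and their underlying permutations form $\C=\Geom(M)$~\cite{AABRV}.
\item In the \emph{unicyclic case}, $\Gamma$ has exactly one cycle, $\G$ is the set of all gridded permutations, and $\C=\Grid(M)$.
\end{itemize}
In both cases $\G$ is closed under products and under taking subsets of the points. Fix two cells $e$ and $f$ with a common line $\ell$. In the unicyclic case, take them both on the cycle.

An arc $p\to q$ arising from $\ell$ has \emph{weight} $1$ if only $p$ lies in $e$, and $-1$ if only $q$ lies in $e$. All other arcs have weight $0$. An arc that arises from two lines has both ends in one cell, so there is no ambiguity. The weight of a walk is the sum of the weights of its arcs.

\begin{lemma}\label{lem-sign}
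In the unicyclic case, the closed directed walks of positive length in a ring either all have positive weight or all have negative weight.
\end{lemma}

\begin{proof}
We first show that no such walk has weight zero. Otherwise, take a shortest one. If two consecutive arcs $p\to q\to r$ arose from a common line, then $p$ would precede $r$ in that line. Replacing them by $p\to r$ would shorten the walk without changing its weight. So this does not happen. It follows that no arc of the walk has both ends in one cell, since such an arc arises from both lines of the cell and so shares a line with the next arc.

The lines of the arcs and the cells of the points therefore form a closed walk in $\Gamma$ that never immediately retraces an edge. As $\Gamma$ has only one cycle, this walk goes round the cycle $k\ge1$ times in one direction. Its passages through $\ell$ are all from $e$ to $f$ or all from $f$ to $e$. The weight is thus $\pm k$, a contradiction.

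Now suppose that a ring has a closed walk of positive weight through $p$, and also one of negative weight. Travelling from $p$ to the second walk, following it many times and returning gives a closed walk of negative weight through $p$. A suitable concatenation of the two walks through $p$ has weight zero, which is impossible.
\end{proof}

So each ring has a \emph{sign}. Since containment preserves arcs and weights, every copy of a ring lies inside a ring of the same sign.

In the unicyclic case, place one point in each cell of the cycle, and order the two points in each of its lines so that the arcs run round the cycle. The two possible directions give rings $a$ and $b$ of opposite signs. For $M_\times$ these are the pinwheels $2413$ and $3142$. In the geometric case, put $a=b=e$. In both cases $a$ and $b$ each have exactly one point in $e$, and they have the following property.

\begin{observation}\label{obs-incompatible}
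In any copy of $ab$ in a member of $\G$, the points of $a$ lie in one component $R$, and those of $b$ lie in a different component $R'$ with $R\prec R'$.
\end{observation}

We say that $X$ \emph{ends with $a$} if $X=X'a$ and every point of $X$ is $\preceq$ the points of this last factor. Similarly, $Y$ \emph{begins with $b$} if $Y=bY'$ and every point of $Y$ is $\succeq$ the points of this first factor. For $\A\subseteq\G$, a \emph{minimal container} of $\A$ is an element $D\in\G$ that contains a member of $\A$, while no proper initial subset of $D$ does.

\begin{proposition}\label{prop-greedy}
Suppose that every member of $\A\subseteq\G$ ends with $a$. Each $V\in\G$ containing a member of $\A$ has a unique factorisation $V=DV'$ in which $D$ is a minimal container of $\A$. If $Y$ begins with $b$, then $V$ contains $XY$ for some $X\in\A$ if and only if $V'$ contains $Y$.
\end{proposition}

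\begin{proof}
For every copy in $V$ of a member of $\A$, consider the component containing its final $a$. These components all meet $\ell$, so one of them, say $R$, is least. Let $D$ be the set of points $\preceq R$. It is initial and contains a member of $\A$. Any initial set containing a member of $\A$ includes a component $\succeq R$, and hence includes $D$. This proves existence and uniqueness.

If $Y\le V'$, then certainly $XY\le V$ for some $X\in\A$. Conversely, take a copy of $XY$ in $V$. The final $a$ of $X$ lies in a component $\succeq R$. By Observation~\ref{obs-incompatible}, the first $b$ of $Y$ lies in a component $R'\succ R$. Every point in the copy of $Y$ is $\succeq R'$, so none of them is in $D$.
\end{proof}

The same proof gives a mirror image of the proposition, for a set whose members begin with $b$, in which the minimal container is split off on the right. Define
\[
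G(x)=\sum_{V\in\G}x^{|V|}=\sum_n g_nx^n,\qquad
J_X(x)=\sum_{V\in\G,\ X\le V}x^{|V|}.
\]

\begin{corollary}\label{cor-swap}
The gridded permutations $S=(ba)(bfa)$ and $S'=(bfa)(ba)$ begin with $b$, end with $a$, and satisfy $J_S=J_{S'}$.
\end{corollary}

\begin{proof}
All the factors $a$, $b$ and $f$ are strongly connected and meet $\ell$. So each of $ba$, $bfa$, $S$ and $S'$ begins with $b$ and ends with $a$. Suppose that $X$ ends with $a$ and $Y$ begins with $b$, and let $J_X^*$ count the minimal containers of $\{X\}$. Proposition~\ref{prop-greedy} gives $J_X=J_X^*G$ and $J_{XY}=J_X^*J_Y$. Hence $J_S$ and $J_{S'}$ both equal $J_{ba}J_{bfa}/G$.
\end{proof}

\subsection{Counting gridded permutations}

Let $\rho$ be the radius of convergence of $G$. The generating functions in the next lemma go back to Bevan~\cite{Bevan} and \cite[Chapter~4]{BevanThesis}. We derive the forms that we need.

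\begin{lemma}\label{lem-count}
In the geometric case, $1/G$ is a polynomial vanishing at $\rho$, and $g_n\ge\rho^{-n}$. In the unicyclic case,
\[
1/G(x)=u(x)\sqrt{1-x/\rho},
\]
where $u$ is analytic and non-zero on a disc about $0$ of radius greater than $\rho$. In that case $g_n\sim\kappa\rho^{-n}n^{-1/2}$ for some $\kappa>0$.
\end{lemma}

\begin{proof}
In the geometric case, $\G$ is the trace monoid generated by the cells, two of which commute when they share no line. So $1/G=\sum_k(-1)^km_kx^k$, where $m_k$ counts the matchings of $\Gamma$ with $k$ edges~\cite{Bevan}. This polynomial vanishes at $\rho$ by Pringsheim's theorem. Since $g_{i+j}\le g_ig_j$, Fekete's lemma gives $g_n\ge\rho^{-n}$.

In the unicyclic case, fix the number of points in each cell. A gridded permutation is then a choice, for every line, of a shuffle of its cells. So the number of choices is a product of multinomial coefficients, one for each line.

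Let $\mathbf A_\theta$ be the adjacency matrix of $\Gamma$, with the two entries belonging to $e$ replaced by $\exp(i\theta)$ and $\exp(-i\theta)$. MacMahon's master theorem says that
\[
\frac1{\det(\mathbf 1-t\mathbf A_\theta)}
=\sum_k\ \prod_\lambda\frac{(\sum_\mu k_{\lambda\mu})!}{\prod_\mu k_{\lambda\mu}!}\
\prod_{\lambda,\mu}\bigl(t(\mathbf A_\theta)_{\lambda\mu}\bigr)^{k_{\lambda\mu}} .
\]
Here $k$ ranges over the non-negative integer flows on the directed edges of $\Gamma$ for which inflow equals outflow at each vertex. The net flow $k_{\lambda\mu}-k_{\mu\lambda}$ is zero off the cycle and constant round it. Averaging over $\theta$ therefore keeps exactly the symmetric flows, and gives $G(t^2)$.

The determinant has the form $\alpha(t)+\beta(t)\cos\theta$, and for small $t$ the average of its reciprocal is $(\alpha^2-\beta^2)^{-1/2}$. Thus
\begin{equation}\label{eq-G}
G(t^2)^{-2}=\det(\mathbf 1-t\mathbf A_0)\det(\mathbf 1-t\mathbf A_\pi).
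\end{equation}
As $\Gamma$ is bipartite, both factors are polynomials in $x=t^2$. Their roots are the numbers $\nu^{-2}$, where $\nu$ runs over the positive eigenvalues of the respective matrices.

By the Perron--Frobenius theorem, the largest eigenvalue $\nu_0$ of $\mathbf A_0$ is simple. The largest eigenvalue of $\mathbf A_\pi$ is strictly smaller. Indeed, if a real unit vector $v$ satisfied $v^{T}\mathbf A_\pi v\ge\nu_0$, then the absolute values of its entries would form the positive Perron vector of $\mathbf A_0$, and every edge would contribute positively to $v^{T}\mathbf A_\pi v$. The signs of $v$ would then change exactly once round the cycle, which is impossible.

So $\rho=\nu_0^{-2}$ is a simple root of~\eqref{eq-G}, and all other roots are larger. The asymptotic formula follows by singularity analysis~\cite[Chapter~VI]{FS}.
\end{proof}

Since $\Gamma$ is connected, we can list the cells so that $e$ comes last and each other cell shares a line with a later one. Let $z$ be their product in this order, and $\bar z$ their product in the reverse order. For every $U$, all points of $Uz$ are $\preceq$ the last point of $z$, and all points of $\bar zU$ are $\succeq$ the first point of $\bar z$.

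\begin{proposition}\label{prop-factor}
Fix $W_0\in\G$, and consider the members of $\G$ of size $n$ that cannot be written as $UW_0U'$.
\begin{enumerate}
\item[(a)] In the geometric case their number is $O(r^n\rho^{-n})$ for some $r<1$.
\item[(b)] In the unicyclic case their number is $O(g_n/n)$. Moreover, if $m=o(\sqrt n)$, then all but $o(g_n)$ members of $\G$ of size $n$ can be written as $U_0W_0U_1\cdots W_0U_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
It is enough to prove this with $W_0$ replaced by
\[
W=e^N\bar zW_0zf^N,\qquad\text{where } N>|\bar zW_0z|.
\]
An \emph{occurrence} of $W$ in $V$ is the set of points of the middle factor in a factorisation $V=UWU'$. It determines $U$ and $U'$, because $W$ meets every line. If $p$ and $q$ are its first and last points in $\ell$, then the occurrence is exactly $\{s:p\preceq s\preceq q\}$. It is therefore determined by the interval that it occupies in $\ell$.

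The cells of the points in this interval spell a word $e^Nvf^N$ with $|v|<N$. No non-empty proper prefix of this word is also a suffix. Such a prefix would begin with $e^N$ and end with $f^N$, so the word would have a period less than $N$ and would use only the letter $e$. Hence distinct occurrences occupy disjoint intervals of $\ell$.

If $V=UWU'$, then any later occurrence has its least point in $U'$, and so lies wholly in $U'$. Likewise any earlier one lies in $U$. Thus every $V$ is uniquely a product $U_0WU_1\cdots WU_k$ in which no $U_i$ has an occurrence, and every such product has exactly $k$ occurrences. Let $H(x)=\sum h_nx^n$ count the members of $\G$ with no occurrence. We obtain $G=H/(1-x^{|W|}H)$, that is,
\begin{equation}\label{eq-H}
1/H(x)=1/G(x)+x^{|W|}.
\end{equation}

In the geometric case, the right side of~\eqref{eq-H} is a polynomial that is positive on $[0,\rho]$. By Pringsheim's theorem, the radius of convergence of $H$ exceeds $\rho$. This proves (a).

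In the unicyclic case, $H$ has non-negative coefficients and $H(\rho)=\rho^{-|W|}$. It therefore converges on the closed disc $|x|\le\rho$, so the right side of~\eqref{eq-H} has no zero there. By Lemma~\ref{lem-count}, $H$ extends analytically to a slightly larger disc, slit along the real axis from $\rho$, and near $\rho$ it has an expansion in powers of $\sqrt{1-x/\rho}$. Singularity analysis gives
\[
h_n=O(\rho^{-n}n^{-3/2})=O(g_n/n).
\]

Finally, the members of $\G$ with at least $m$ occurrences are counted by $(x^{|W|}H)^mG$. The series $(\rho y)^{|W|}H(\rho y)$ equals $1$ at $y=1$, so it is the probability generating function of a random variable $\xi$. Let $\Sigma$ be the sum of $m$ independent copies of $\xi$. Put $v_j=g_j\rho^j$, with $v_j=0$ for $j<0$. The proportion of members of size $n$ that have at least $m$ occurrences is then $\mathbb E[v_{n-\Sigma}]/v_n$.

The bound on $h_n$ gives $\mathbb E[\min(\xi,n)]=O(\sqrt n)$. By Markov's inequality, $\mathbb P(\Sigma>n/2)=O(m/\sqrt n)=o(1)$. Since $v_j\sim\kappa j^{-1/2}$, we have $v_{n-\Sigma}\ge(1-o(1))v_n$ uniformly for $\Sigma\le n/2$. The proportion therefore tends to $1$.
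\end{proof}

\section{Wilf collapse}\label{sec-wilf}

We can now state the main result.

\begin{theorem}\label{thm-main}
Let $M$ be an admissible matrix.
\begin{enumerate}
\item[(a)] The class $\Geom(M)$ has an exponential Wilf collapse. So does $\Grid(M)$ if $\Gamma_M$ is a tree.
\item[(b)] If $\Gamma_M$ has exactly one cycle, then $\Grid(M)$ has a Wilf collapse, with $w_n=O(c_n/n)$. Moreover, if $m=o(\sqrt n)$, then all but $o(c_n)$ of its permutations of size $n$ lie in Wilf classes with at least $2^m$ members.
\end{enumerate}
\end{theorem}

The proof has three parts.
\begin{itemize}
\item We show that the griddings of a sufficiently varied permutation differ only at its two ends, and do so independently.
\item We deduce that, away from the ends, replacing $S$ by $S'$ preserves the Wilf class of the underlying permutation.
\item We make this replacement as often as possible, and count what is left by Proposition~\ref{prop-factor}.
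\end{itemize}
By Fact~\ref{fact-grid} and the remarks following it, we may assume that $M$ is oriented and has no head-to-tail corner, and that we are in one of the two cases of Section~\ref{sec-gridded}.

\subsection{Changing the gridding}

Let $L$ be the number of dividers in a gridding, and put $K=2L+2$. Call a gridded permutation \emph{rich} if it contains a product $z_1\cdots z_K$ in which each $z_i$ has exactly one point in every cell.

\begin{lemma}\label{lem-regrid}
Let $A,B\in\G$ be rich. There are sets $\A,\B\subseteq\G$ and a positive integer $\gamma(A,B)$ with the following property. For every $X\in\G$, the permutation $[AXB]$ has exactly $\gamma(A,B)$ griddings belonging to $\G$, and they are the products $A^*XB^*$ with $A^*\in\A$ and $B^*\in\B$.
\end{lemma}

\begin{proof}
Draw $AXB$ in the plane. In each line choose an interval of coordinates, its \emph{seam}, which lies between the points of $A$ and those of $B$ and contains the points of $X$. Changing $X$ only requires redrawing points inside the seams. Now consider any second gridding of this plot, whose dividers, lines and cells we call \emph{new}.

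\emph{Step 1: some points in every cell stay where they are.}
Group a copy of $z_1\cdots z_K$ in $A$ into the $L+1$ pairs $z_{2i-1}z_{2i}$. In each line, a pair spans an interval of coordinates, and the intervals of different pairs are disjoint. Each of the $L$ new dividers thus cuts an interval of at most one pair, so some pair $T$ has none of its intervals cut. The points of $T$ in an old line $\lambda$ then lie in a single new line $\varphi(\lambda)$.

The map $\varphi$ weakly preserves the order of the rows and the order of the columns. It sends cells to cells, so it is a homomorphism from $\Gamma$ to itself. Two cells in a common line have different images. Indeed, their four points in $T$ are separated by cell in one coordinate but not in the other, and so are not monotone. Hence $\varphi$ is injective on the neighbours of each vertex.

Such an endomorphism of a finite connected graph is a bijection, as observed by Ne\v{s}et\v{r}il~\cite{Nesetril}. To see this, take an idempotent power $\psi$ of $\varphi$, which fixes some vertex. If $\psi$ fixes $\lambda$ and $\mu$ is a neighbour of $\lambda$, then $\mu$ and $\psi(\mu)$ are neighbours of $\lambda$ with the same image under $\psi$. They are therefore equal, and by connectivity $\psi$ is the identity.

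An order-preserving bijection of the rows and of the columns is the identity. So the points of $T$ keep their cells. In the same way, so do the points of some pair $T'$ in $B$.

\emph{Step 2: the new gridding has the form $A^*XB^*$.}
Each seam lies between points of $T$ and $T'$ in its line, so it stays in that line and no new divider meets it. In particular, the points of $X$ keep their cells.

Let $p$ be any other point. Its new cell is monotone and contains points $t\in T$ and $t'\in T'$. Thus $p$ precedes $t$ in both new lines, or follows $t'$ in both, or lies weakly between $t$ and $t'$ in both. In the last case $p$ has kept its cell. In every case, $p$ lies before the seams of both its new lines or after both of them. Let $A^*$ consist of the points before the seams and $B^*$ of those after them.

\emph{Step 3: $A^*$ has the same points as $A$.}
Suppose that a point of $A$ belongs to $B^*$. It lies before the seam of its old column and after the seam of its new one. These columns are therefore different. They are adjacent, since the point lies in the gap between their seams, and the old column starts where the new one ends. The same holds for the rows. So the tail of the old cell is the head of the new cell, contrary to our assumption on $M$. Symmetrically, no point of $B$ belongs to $A^*$.

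\emph{Step 4: the two ends are independent.}
There is one new divider in each gap between consecutive seams. If both neighbouring lines start in this gap, then it contains only points of $A$. If both end there, then it contains only points of $B$. In the remaining gaps, Step 3 shows that no point changes its line.

Conversely, put dividers anywhere in the gaps of the first two kinds, and leave the others as they were. The points of $A$ remain before the seams and those of $B$ remain after them. The result is therefore a gridding precisely when the points of $A$ form a gridded permutation $A^*$ and the points of $B$ form a gridded permutation $B^*$. It belongs to $\G$ precisely when $A^*$ and $B^*$ do. The conditions on $A^*$ involve only the dividers in gaps of the first kind, and those on $B^*$ only the dividers in gaps of the second kind. None of them involves $X$, and the lemma follows.
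\end{proof}

\subsection{Exchanging two blocks}

Put $P=z^Ka$ and $Q=b\bar z^K$. Both are rich. For every $U\in\G$, the product $UP$ ends with $a$, and $QU$ begins with $b$. With $S$ and $S'$ as in Corollary~\ref{cor-swap}, let
\[
W_0=PPSQQ,\qquad W_0'=PPS'QQ.
\]

\begin{proposition}\label{prop-exchange}
For all $U,U'\in\G$, the permutations $\pi=[UW_0U']$ and $\pi'=[UW_0'U']$ are Wilf-equivalent in $\C$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem-regrid} with $A=UP$ and $B=QU'$, and put
\[
\A_1=\{A^*P:A^*\in\A\},\qquad \B_1=\{QB^*:B^*\in\B\}.
\]
The griddings of $\pi$ in $\G$ are the products $XSY$ with $X\in\A_1$ and $Y\in\B_1$. Those of $\pi'$ are the products $XS'Y$, for the same two sets. The members of $\A_1$ are rich and end with $a$, while those of $\B_1$ are rich and begin with $b$.

Let $V\in\G$. A copy of $\pi$ in $[V]$ inherits a gridding that belongs to $\G$. So $[V]$ contains $\pi$ if and only if $V$ contains one of the products $XSY$. Each $SY$ begins with $b$, and $S$ ends with $a$, so we may apply Proposition~\ref{prop-greedy} and then its mirror image. These show that such $V$ correspond bijectively to the factorisations
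\[
V=DV_0E,
\]
where $D$ is a minimal container of $\A_1$, $E$ is a minimal container of $\B_1$ from the right, and $V_0\in\G$ contains $S$.

Both $D$ and $E$ are rich. By Lemma~\ref{lem-regrid}, the permutation $[V]$ has exactly $\gamma(D,E)$ griddings in $\G$, whatever $V_0$ may be. Giving each $V$ the weight $1/\gamma(D,E)$ therefore counts each permutation containing $\pi$ exactly once. Thus
\[
I_\pi(x)=J_S(x)\sum_{D,E}\frac{x^{|D|+|E|}}{\gamma(D,E)}.
\]
The same formula holds for $\pi'$, with the same sum and with $J_{S'}$ in place of $J_S$. Corollary~\ref{cor-swap} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemma~\ref{lem-regrid}, the map $V\mapsto[PVQ]$ on $\G$ is at most $\gamma(P,Q)$-to-one. Hence
\[
g_{n-|P|-|Q|}/\gamma(P,Q)\le c_n\le g_n.
\]
Lemma~\ref{lem-count} now gives $c_n=\Omega(\rho^{-n})$ in the geometric case and $c_n=\Theta(g_n)$ in the unicyclic case.

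For $V\in\G$, count the pairs of points in which a point of $e$ precedes a point of $f$ in $\ell$. Passing from $S=b(abf)a$ to $S'=b(fab)a$ moves one point of $f$ in front of two points of $e$, so it reduces this count. For each Wilf class, choose a $V\in\G$ minimising the count among those for which $[V]$ is in the class. By Proposition~\ref{prop-exchange}, this $V$ cannot be written as $UW_0U'$. So $w_n$ is at most the number estimated in Proposition~\ref{prop-factor}. This proves (a) and the first assertion of (b).

For the second assertion, let $m'=\lceil m+L\log_2(n+1)\rceil$, which is still $o(\sqrt n)$. By Proposition~\ref{prop-factor}, all but $o(g_n)=o(c_n)$ permutations of size $n$ have a gridding with $m'$ separate factors $W_0$. Replacing any subset of these factors by $W_0'$ gives $2^{m'}$ gridded permutations, which are distinct because they spell different words along $\ell$. Their underlying permutations are all Wilf-equivalent. A permutation of size $n$ has at most $(n+1)^L$ griddings, so at least $2^m$ of these permutations are different.
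\end{proof}

\begin{corollary}\label{cor-skew}
The skew-merged permutations have a Wilf collapse. The $\Theta(4^nn^{-1/2})$ skew-merged permutations of size $n$ form $O(4^nn^{-3/2})$ Wilf classes. If $m=o(\sqrt n)$, then almost all of them lie in Wilf classes with at least $2^m$ members.
\end{corollary}

\begin{proof}
The matrix $M_\times$ is admissible and its graph is a $4$-cycle. Formula~\eqref{eq-G} gives $1/G(x)=(1-2x)\sqrt{1-4x}$, so $\rho=1/4$. Now apply Theorem~\ref{thm-main}(b).
\end{proof}

\section{A class with no Wilf collapse}\label{sec-none}

In view of the results so far, one might suspect that every proper class of unbounded growth has a Wilf collapse. This is false.

\begin{theorem}\label{thm-none}
For every $N$ there is a class $\C\subseteq\Av(321)$, of exponential growth, that contains all $321$-avoiding permutations of size at most $N$ and satisfies $w_n\sim c_n$.
\end{theorem}

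We use the standard infinite antichain~\cite{AMR}
\[
u_1=2351674,\quad u_2=235174896,\quad u_3=2\,3\,5\,1\,7\,4\,9\,6\,10\,11\,8,\quad\dots
\]
The inversion graph of $u_k$ is a path with $2k$ edges, with two further leaves attached at each end. So no $u_k$ contains another, and each is sum-indecomposable and avoids $321$ and $3412$. Call a permutation \emph{thick} if it contains $3412$.

\begin{lemma}\label{lem-read}
Let $\pi$ and $\pi'$ be distinct thick permutations, and let $k\ge1$. One of
\[
\pi\oplus u_k,\qquad u_k\oplus\pi,\qquad \pi'\oplus u_k,\qquad u_k\oplus\pi'
\]
contains exactly one of $\pi$ and $\pi'$.
\end{lemma}

\begin{proof}
Suppose that all four contain both. As $3412$ is sum-indecomposable, $\pi$ has a thick summand. Write $\pi=\alpha\oplus\beta\oplus\delta$, where $\beta$ runs from the first thick summand to the last. Write $\pi'=\alpha'\oplus\beta'\oplus\delta'$ in the same way.

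In a copy of $\pi'$ in $\pi\oplus u_k$, the last thick summand of $\pi'$ lies within a single summand, which must be thick. It therefore lies in $\beta$, and so $\alpha'\oplus\beta'\le\alpha\oplus\beta$. Exchanging the roles of $\pi$ and $\pi'$ gives equality, whence $\alpha=\alpha'$ and $\beta=\beta'$. The other two permutations similarly give $\delta=\delta'$. Thus $\pi=\pi'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-none}]
The $321$-avoiding permutations are counted by the Catalan numbers, so by increasing $N$ we may assume that there are at least $3^N$ of size $N$. Let
\[
\D=\Av(321,u_N,u_{N+1},\dots),
\]
and let $d_n$ count its members of size $n$. This class contains all $321$-avoiding permutations of size at most $N$. It is closed under sums, so $d_n\ge3^{n-N}$. The members of size $n$ that are not thick number at most $|\Av_n(321,3412)|$. This is the Fibonacci number $F_{2n-1}$~\cite{West}, which is $o(3^n)$.

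List all pairs of distinct thick members of $\D$ of equal size as $(\pi_i,\pi_i')$, for $i=1,2,\dots$. Choose integers $k_i\ge N$ in turn, and let $\tau_i$ be the permutation supplied by Lemma~\ref{lem-read} for $\pi_i$, $\pi_i'$ and $k_i$. We take $k_i$ so large that $|u_{k_i}|\ge2^{|\pi_i|}$ and, for $i>1$, $|u_{k_i}|>|\tau_{i-1}|$.

Let $\R_i$ be the set of permutations contained in $\tau_i$ that are not in $\D$. Every proper subpermutation of $u_{k_i}$ belongs to $\D$, and $\D$ is closed under sums. So the members of $\R_i$ are exactly the subpermutations of $\tau_i$ that retain the whole summand $u_{k_i}$. There are at most $2^{|\pi_i|}$ of them, their sizes lie between $|u_{k_i}|$ and $|\tau_i|$, and $\tau_i$ is the only one of size $|\tau_i|$. These ranges of sizes are disjoint for different $i$.

Form $\C$ by adding to $\D$ each set $\R_i$ for which $\pi_i$ and $\pi_i'$ are contained in equally many members of $\D$ of size $|\tau_i|$. Then $\C$ is a subclass of $\Av(321)$, and $c_n\le d_n+n$.

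In size $|\tau_i|$, the only possible difference between $\C$ and $\D$ is $\tau_i$, which contains exactly one of $\pi_i$ and $\pi_i'$. We added it precisely when their counts in that size were equal. So their counts in $\C$ differ. The thick members of $\D$ are thus pairwise inequivalent in $\C$, and
\[
w_n\ge d_n-F_{2n-1}\ge c_n-n-F_{2n-1}=(1-o(1))c_n.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec-concluding}

For the skew-merged permutations, the bound $O(4^nn^{-3/2})$ is as far as the exchange of blocks can go. The gridded permutations consisting of a single ring have generating function
\[
1-4x+2x^2-(1-2x)\sqrt{1-4x},
\]
whose coefficients are already of that order, and there is nothing in them to exchange. We have not proved a matching lower bound on $w_n$.

The condition on corners was used to keep the two ends of a pattern independent. At a head-to-tail corner, a point can move from the end of one cell to the start of another. Two greedy searches with different starting positions must then be followed together, and the product formula in Proposition~\ref{prop-exchange} is lost. The smallest example is the staircase of three increasing cells, which is a subclass of $\Av(321)$.

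The class $\Av(321)$ has no analogue of two rings of opposite signs, since the sum of any two of its members is contained in a sum-indecomposable member. Both extremes occur arbitrarily close to it. For $N\ge2$, the sum-closure of its members of size at most $N$ has an exponential collapse~\cite[Corollary~4.2]{AJO}. The class of Theorem~\ref{thm-none} has the same members up to size $N$ and has no collapse at all. Its construction, however, depends on an infinite antichain.

\begin{question}
Is $w_n=\Theta(c_n/n)$ for the skew-merged permutations? Is there a finitely based class of unbounded growth with no Wilf collapse? In particular, is $\Av(321)$ or the three-cell staircase class such a class?
\end{question}

\end{document}
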